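\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Orb}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mc}{Mc}
\DeclareMathOperator{\diam}{diam}

\title{A Shorter Proof of Equational Noetherianity for Strictly Acylindrical Colorable Hierarchically Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ohana's theorem that strictly acylindrical colorable hierarchically hyperbolic groups are equationally noetherian. We show that these groups are hyperbolic, and we reprove the noetherianity of hyperbolic groups without shortening quotients or a descending chain condition.
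\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about when infinitely many equations over a group $\Gamma$ can be replaced by finitely many. A \emph{system of equations} is a subset $\Sigma$ of a free group $\mathbb F_r$ of finite rank. We write $V(\Sigma)\subseteq\Gamma^r$ for the set of tuples on which all words of $\Sigma$ evaluate to $1$.

\begin{defn}
The group $\Gamma$ is \textbf{equationally noetherian} if every system $\Sigma$ has a finite subsystem $\Sigma_0$ with $V(\Sigma_0)=V(\Sigma)$.
\end{defn}

For linear groups this follows from Hilbert's basis theorem \cite{BMR}. It was proved for torsion-free hyperbolic groups by Sela \cite{Se}, for all hyperbolic groups by Weidmann and Reinfeldt \cite{WR}, and for groups hyperbolic relative to equationally noetherian subgroups by Groves and Hull \cite{GH}.

\subsubsection*{Hierarchically hyperbolic groups}

A colorable hierarchically hyperbolic group (HHG) has a finite index subgroup that acts on finitely many quasi-trees of hyperbolic spaces, one for each color. It is strictly acylindrical if all these actions are acylindrical (Definition \ref{def:strict}). Our purpose is a simpler proof of the main theorem of \cite{Oh}.

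\begin{thm}[Ohana]\label{thm:main}
If $\Gamma$ is a strictly acylindrical colorable HHG, then $\Gamma$ is equationally noetherian.
\end{thm}

The proof has two independent parts. One is a pigeonhole argument showing that such a group is hyperbolic (Proposition \ref{prop:hyp}). Conversely, a hyperbolic group with its one-domain structure satisfies the hypotheses. So Theorem \ref{thm:main} is equivalent to the theorem of Sela and Weidmann--Reinfeldt, and quoting that theorem would move the difficulty into a citation.

The other part is therefore a new proof of the hyperbolic case, torsion included. If $\Gamma$ is a counterexample, Zorn's lemma gives a finitely generated group $L$ with two properties: some homomorphism from $L$ to the ultrapower $\Gamma^*$ is not a limit of homomorphisms $L\to\Gamma$, and \emph{every} such homomorphism is injective. We may thus deform one of them without passing to a quotient of $L$. On a one-ended factor of $L$, a single JSJ decomposition suffices to deform it into a homomorphism to $\Gamma$, which is absurd.

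This removes the finitely presented approximations, the shortening quotients and the descending chain condition used in \cite{GH,Oh}. It also removes the totally rigid subgroups, the induction over factors and the comparison of notions of divergence in \cite{Oh}. We never need to prove that abelian subgroups of limit groups are finitely generated.

Several ingredients have predecessors. The maximal counterexample is a variant of Sela's choice of a descending chain with largest kernels \cite{Se}, which also appears in \cite{Oh}. Proposition \ref{prop:twist} is a form of the simplicial and axial cases of the Rips--Sela shortening argument \cite{RS}. Proposition \ref{prop:orb} is related to Olshanskii's work on surface groups \cite{Ol}, and chooses curves in the manner of Bers's short pants decompositions. Proposition \ref{prop:hyp} can also be deduced, using \cite{HP,Os}, from the recent theorem of Azuelos and Hagen that an HHG without $\Z^2$ subgroups is hyperbolic \cite{AH}. We give a direct proof.

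Section \ref{sec:limit} constructs the maximal counterexample and collects background on limit groups. Section \ref{sec:hyp} treats hyperbolic groups, and Section \ref{sec:general} deduces Theorem \ref{thm:main}.

\begin{rem}
We assume standard facts about hyperbolic groups, $2$-orbifolds and HHGs, and state them as needed. Beyond these we quote Linnell's accessibility theorem, the existence of JSJ decompositions, and the Rips machine. All three are also inputs to the proof in \cite{Oh}.
\end{rem}

\section{Hyperbolic Groups and Limit Groups over them}\label{sec:limit}

In Sections \ref{sec:limit} and \ref{sec:hyp}, $\Gamma$ is a hyperbolic group with Cayley graph $X$, word length $|g|$ and stable length $\ell(g)=\lim_k|g^k|/k$. Let $\Gamma^*,\Z^*,\R^*$ be the ultrapowers along a non-principal ultrafilter $\omega$ on $\mathbb N$. The class of a sequence is written $[g_n]$, and ``almost all'' refers to $\omega$. Lengths in $\Gamma^*$, and powers $g^k$ with $k\in\Z^*$, are computed coordinatewise. A \textbf{limit group} is a finitely generated subgroup of $\Gamma^*$.

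Each finitely generated group $H$ comes with a fixed finite generating set. The \textbf{size} of a homomorphism $\varphi:H\to\Gamma^*$ is $|\varphi|=\max_s|\varphi(s)|\in\Z^*$, where $s$ ranges over the generators. It is \emph{finite} if it lies in $\Z$. Two homomorphisms \textbf{match} on a subgroup if their restrictions to it differ by a conjugation of the target.

\begin{fact}[{see \cite[Section 9.2]{GL}}]\label{fact:E}
There is an integer $m\geq1$ with the following properties. Finite subgroups of $\Gamma^*$ have order at most $m$. Every infinite virtually abelian subgroup contains an element of infinite order and lies in a unique maximal virtually abelian subgroup $E$. The group $E$ is its own normalizer, and $hg^mh^{-1}=g^{\pm m}$ for all $g,h\in E$ with $g$ of infinite order.
\end{fact}

Indeed, $E$ is an ultraproduct of maximal virtually cyclic subgroups of $\Gamma$, and each of these maps onto $\Z$ or $D_\infty$ with kernel of bounded order.

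\subsection{A Maximal Counterexample}

\begin{defn}
A homomorphism $\varphi:H\to\Gamma^*$ \textbf{lifts} if there are homomorphisms $\varphi_n:H\to\Gamma$ with $\varphi(g)=[\varphi_n(g)]$ for all $g\in H$.
\end{defn}

It is enough to find $\varphi_n$ for almost all $n$, and lifting is invariant under conjugation. If $H$ is finitely presented, then every $\varphi$ lifts. If $|\varphi|$ is finite, then $\varphi$ takes values in the diagonal copy of $\Gamma$, so again it lifts.

\begin{lem}\label{lem:zorn}
Suppose $\Gamma$ is not equationally noetherian. Then there is a finitely generated group $L$ such that some homomorphism $L\to\Gamma^*$ does not lift, but every non-injective one does.
\end{lem}

\begin{proof}
Call $\Sigma\subseteq\mathbb F_r$ \emph{bad} if no finite subsystem has the same solutions, and fix $r$ for which a bad system exists. The union of a nonempty chain of bad systems is bad: a finite subsystem equivalent to the union would lie in some member of the chain and be equivalent to it. By Zorn's lemma there is a maximal bad system $\Sigma$. Put $L=\mathbb F_r/\langle\!\langle\Sigma\rangle\!\rangle$.

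Write $\Sigma$ as an increasing union of finite sets $\Sigma_n$, and choose a tuple in $V(\Sigma_n)\setminus V(\Sigma)$ for each $n$. These tuples define a homomorphism $L\to\Gamma^*$. It does not lift, since a lift would put almost all of them in $V(\Sigma)$.

Suppose $\psi:L\to\Gamma^*$ kills a nontrivial element, represented by $w\in\mathbb F_r$. Then $w\notin\Sigma$, so $V(\Sigma\cup\{w\})=V(\Sigma_k\cup\{w\})$ for some $k$. Represent the images of the generators by a sequence of tuples. Almost all of these solve the finite system $\Sigma_k\cup\{w\}$, and hence solve $\Sigma$. So $\psi$ lifts.
\end{proof}

\begin{lem}\label{lem:glue}
Let $H$ be the fundamental group of a finite graph of groups with finitely generated edge groups, and let $\varphi:H\to\Gamma^*$ be a homomorphism.
\begin{enumerate}
\item $\varphi$ lifts if and only if its restriction to each vertex group lifts.
\item If a homomorphism $H_v\to\Gamma^*$ of a vertex group matches $\varphi$ on each incident edge group, then it extends to a homomorphism of $H$ that matches $\varphi$ on each of the other vertex groups.
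\end{enumerate}
\end{lem}

\begin{proof}
The group $H$ is presented by its vertex groups, finitely many stable letters and finitely many further relations. Lifts on the vertex groups, together with representatives of the images of the stable letters, satisfy these relations for almost all $n$. This proves (1).

For (2), extend $\varphi$ to the path group, which has a letter for every edge, by killing a maximal subtree. Replace $\varphi|_{H_v}$ by the new map, and multiply the images of the incident edge letters by the given conjugators so that the edge relations still hold. Then restrict to the group of loops at $v$.
\end{proof}

\subsection{Orbifolds and the JSJ Decomposition}

An \textbf{orbifold group} will mean a group $Q$ with a finite normal subgroup $F$ such that $Q/F=\pi_1(\Orb)$, where $\Orb$ is a compact hyperbolic $2$-orbifold with possibly empty geodesic boundary. Mirrors are allowed. Such a group is finitely presented and not virtually abelian, and its virtually abelian subgroups are virtually cyclic. Its \textbf{boundary subgroups} are the stabilizers of the boundary lines of the universal cover $\widetilde\Orb$.

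A \textbf{curve} $\gamma$ is an essential simple closed geodesic of $\Orb$. Let $q_\gamma\in Q$ be an element translating a lift of $\gamma$ by the least positive amount. Any two choices have the same stable length in every isometric action of $Q$. A family of disjoint curves has bounded cardinality. It cuts $\Orb$ into \emph{pieces} whose groups are again orbifold groups, and it has a dual tree with infinite virtually cyclic edge stabilizers.

\begin{fact}[{\cite[Section 5.1]{GL}}]\label{fact:orb}
Let $Q$ be an orbifold group.
\begin{enumerate}
\item A nontrivial minimal simplicial $Q$-tree with virtually abelian edge stabilizers and elliptic boundary subgroups is, up to subdivision, dual to a family of disjoint curves. In particular its edge stabilizers are infinite.
\item If $\Orb$ contains a curve, then a subgroup that is elliptic in the dual tree of every curve is finite or lies in a boundary subgroup.
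\end{enumerate}
\end{fact}

Let $\Mc(Q)$ be the group of automorphisms of $Q$ that match the identity on each boundary subgroup and each finite subgroup. By Fact \ref{fact:orb}(1) it permutes the curves and preserves disjointness.

\begin{lem}\label{lem:orbits}
$\Mc(Q)$ has finitely many orbits of ordered families of disjoint curves.
\end{lem}

\begin{proof}
For the group of homeomorphisms of $\Orb$, this is the usual consequence of the classification of $2$-orbifolds. The finitely presented group $\pi_1(\Orb)$ has only finitely many extensions with kernel $F$, so a finite index subgroup of its automorphism group lifts to $\Aut(Q)$ (compare \cite{DG}). The lifts of homeomorphisms permute the finitely many conjugacy classes of boundary subgroups and of finite subgroups. Each of those subgroups has finite outer automorphism group. Hence a finite index subgroup of the group of lifts lies in $\Mc(Q)$.
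\end{proof}

A vertex of a simplicial $G$-tree is \textbf{QH} if its stabilizer is an orbifold group in which each incident edge stabilizer is finite or lies in a boundary subgroup. The tree can be refined at such a vertex along any curve. A subgroup of $G$ is \textbf{universally elliptic} if it fixes a point in every simplicial $G$-tree with virtually abelian edge stabilizers.

\begin{thm}[{\cite[Corollary 9.10 and Theorem 9.14]{GL}}]\label{thm:jsj}
A one-ended limit group $G$ acts minimally on a simplicial tree, called a JSJ tree, whose edge stabilizers are virtually abelian and universally elliptic, and each of whose vertex stabilizers is universally elliptic, virtually abelian or QH.
\end{thm}

Since $G$ is one-ended, the edge stabilizers are infinite, and every boundary subgroup of a QH vertex contains one with finite index \cite[Section 5.1]{GL}. So these boundary subgroups are universally elliptic.

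\subsection{Limit Trees}

Let $\lambda=[\lambda_n]\in\Z^*$ be positive and infinite. The ultralimit $T_\lambda$ of the spaces $(X,d/\lambda_n)$, based at $1$, is an $\R$-tree. The group
\[
\Gamma_\lambda=\{[g_n]\in\Gamma^*\mid \lim\nolimits_\omega|g_n|/\lambda_n<\infty\}
\]
acts transitively on it, with translation lengths $\|g\|=\lim_\omega\ell(g_n)/\lambda_n$. Arc stabilizers are virtually abelian, by the standard argument of Bestvina and Paulin (see \cite{Pa} or \cite[Lemma 4.7]{GH}).

\begin{lem}\label{lem:axis}
Let $c\in\Gamma_\lambda$ have infinite order and fix a point of $T_\lambda$, and let $E$ be the maximal virtually abelian subgroup containing $c$. There is an oriented line $A_c\subseteq T_\lambda$ such that:
\begin{enumerate}
\item $A_{hch^{-1}}=hA_c$ for $h\in\Gamma_\lambda$, and $A_{c^{-1}}$ is $A_c$ reversed;
\item $E\cap\Gamma_\lambda$ preserves $A_c$, and its elements of infinite order fix no point outside $A_c$;
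\item the powers $c^k\in\Gamma_\lambda$ with $k\in\Z^*$ act on $A_c$ by translations, and every translation occurs.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g\in\Gamma$ have infinite order, and let $A:\R\to X$ be a geodesic from its repelling to its attracting fixed point. For all vertices $x$ and all $k\in\Z$, $t\in\R$, we have the standard estimates
\[
d(x,A)\leq C\,d(x,gx),\qquad d\bigl(g^kA(t),A(t+k\ell(g))\bigr)\leq C,
\]
where $C$ depends only on $X$. (The first uses that $\ell(g)$ is bounded away from $0$; see \cite[III.$\Gamma$.3]{BH}.) Write $c=[c_n]$ and let $A_c$ be the ultralimit of such geodesics for the $c_n$. It is nonempty by the first estimate. Geodesics with the same endpoints are uniformly close, which together with the first estimate gives (1) and (2). The second estimate gives (3), because $\ell(c_n)>0$ and $\lim_\omega\ell(c_n)/\lambda_n=0$.
\end{proof}

We use the Rips machine in the following form.

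\begin{thm}[{Guirardel \cite[Theorem 5.1]{Gu}}]\label{thm:rips}
Let $H\leq\Gamma_\lambda$ be finitely generated with no fixed point in $T_\lambda$. Let $\mathcal B$ be a finite family of virtually cyclic subgroups of $H$, each fixing a point of $T_\lambda$. Suppose $H$ does not split over a finite group relative to $\mathcal B$. Then $H$ acts, possibly trivially, on a simplicial tree $S$ such that:
\begin{enumerate}
\item the groups in $\mathcal B$ are elliptic in $S$;
\item each edge stabilizer is virtually abelian and fixes a point of $T_\lambda$;
\item each vertex stabilizer fixes a point of $T_\lambda$, or is virtually abelian, or is of \emph{Seifert type}: it is QH and preserves a subtree of $T_\lambda$ dual to an arational measured foliation of its orbifold.
\end{enumerate}
\end{thm}

Let us check that Guirardel's theorem applies and has this form. If an element $c$ of infinite order fixes an arc, then by Lemma \ref{lem:axis}(2) the arc lies in $A_c$, and the stabilizer of every subarc fixes $A_c$ pointwise. So tripods and unstable arcs have stabilizers of order at most $m$. This gives the hypotheses of \cite{Gu}, and our assumption excludes a splitting over one of these stabilizers. The minimal subtree of $H$ therefore has a transverse covering by arcs, lines and trees of Seifert type, and $S$ is its skeleton. The global stabilizer of one of the lines is an extension of a virtually abelian kernel by a finitely generated group of isometries of $\R$. It is virtually abelian: this is clear if the kernel is finite, and follows from Fact \ref{fact:E} otherwise. The kernel on a Seifert tree that is not a line fixes a tripod, so it is finite.

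We recall two standard properties of an arational foliation. The subgroups fixing a point of its dual tree are the finite ones and the subgroups of boundary subgroups. Also, there are curves $\gamma$ with $\|q_\gamma\|$ arbitrarily small, obtained by closing up a recurrent leaf along a short transversal.

\begin{lem}\label{lem:short}
Let $Q\leq\Gamma_\lambda$ be an orbifold group whose boundary subgroups fix points of $T_\lambda$. Then either $Q$ fixes a point of $T_\lambda$, or there are curves $\gamma$ with $\|q_\gamma\|$ arbitrarily small.
\end{lem}

\begin{proof}
Suppose $Q$ fixes no point. By Fact \ref{fact:orb}(1), Theorem \ref{thm:rips} applies relative to the boundary subgroups. If $Q$ fixes no vertex of $S$, then its minimal subtree is dual to curves $\gamma$, and $\|q_\gamma\|=0$ by Theorem \ref{thm:rips}(2). Otherwise $Q$ is itself of Seifert type, for some orbifold $\Orb'$. The original boundary subgroups lie in boundary subgroups of $\Orb'$. By Fact \ref{fact:orb}(1), the tree dual to a curve of $\Orb'$ is thus also dual to a curve of $\Orb$, and the two curves have the same translation length in $T_\lambda$. Now use the short curves of $\Orb'$.
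\end{proof}

\section{Hyperbolic Case}\label{sec:hyp}

\subsection{Twists}

Let $H$ be a limit group that is not virtually abelian. Suppose it acts minimally on a simplicial tree $J$, possibly a point, with infinite virtually abelian edge stabilizers. We define Dehn twists along $J$ with exponents in $\Z^*$.

A vertex is \textbf{large} if its stabilizer is not virtually abelian. A \textbf{region} is a component $v$ of the complement of the large vertices, and $\partial v$ is the set of large vertices in its closure. By Fact \ref{fact:E}, all edge stabilizers of a region lie in one maximal virtually abelian subgroup of $\Gamma^*$. The stabilizer of the region normalizes this subgroup, and so lies in it. In particular $J$ has a large vertex. Fix one, $o$.

For one region $v$ in each orbit, choose an element $a_v\in H$ of infinite order that fixes an edge of $v$ with a large endpoint. For the other regions take conjugates. By Fact \ref{fact:E} there are signs $\epsilon(g,v)$ with
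\[
ga_v^mg^{-1}=a_{gv}^{\epsilon(g,v)m}\qquad(g\in H).
\]
Put $c_v=a_v^{2m}$. A \textbf{turn} is a triple $(u,v,u')$ with $u,u'\in\partial v$. Let $P$ be the abelian group generated by the turns, subject to
\begin{equation}\label{eq:turns}
(u,v,u')+(u',v,u'')=(u,v,u''),\qquad (gu,gv,gu')=\epsilon(g,v)(u,v,u').
\end{equation}

\begin{lem}\label{lem:P}
The group $P$ is finitely generated.
\end{lem}

\begin{proof}
Take a finite subtree $K$ containing $o$, its images under the generators of $H$, and a large vertex from each orbit. Any two large vertices are joined by a chain of translates of nondegenerate turns with both ends in $K$. Take such a chain joining $u,u'\in\partial v$, and project its vertices to the closure of $v$. Only turns at $v$ change the projection. So $(u,v,u')$ is the sum of the turns of the chain at $v$.
\end{proof}

Consequently every $f\in\Hom(P,\Z^*)$ has the form $[f_n]$ with $f_n\in\Hom(P,\Z)$. Fix such an $f$ and a homomorphism $\varphi:H\to\Gamma^*$. If the segment between large vertices $u,u'$ passes through $u=u_0,v_1,u_1,\dots,v_k,u_k=u'$, put
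\[
z(u,u')=\prod_{j=1}^k\varphi(c_{v_j})^{f(u_{j-1},v_j,u_j)}.
\]
By \eqref{eq:turns} we have $z(u,u')z(u',u'')=z(u,u'')$ and $z(gu,gu')=\varphi(g)z(u,u')\varphi(g)^{-1}$. Hence
\[
\varphi_f(g)=z(o,go)\varphi(g)
\]
is a homomorphism, called a \textbf{twist} of $\varphi$. For every large vertex $u$ it satisfies
\begin{equation}\label{eq:base}
\varphi_f(g)=z(o,u)\cdot z(u,gu)\varphi(g)\cdot z(o,u)^{-1}.
\end{equation}

\begin{lem}\label{lem:twist}
Twists have the following properties.
\begin{enumerate}
\item $\varphi_f$ matches $\varphi$ on each large vertex stabilizer and each finite subgroup.
\item $(\varphi_f)_{f'}=\varphi_{f+f'}$.
\item $\varphi_f$ lifts if and only if $\varphi$ lifts.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For the stabilizer of a large vertex $u$, use \eqref{eq:base}. A finite subgroup $F$ fixing no large vertex preserves a region $v$. Take $u\in\partial v$ and put $t(g)=f(u,v,gu)$ for $g\in F$. Then $t(gh)=t(g)+\epsilon(g,v)t(h)$. Since $\Z^*$ is torsion-free, $t$ vanishes where $\epsilon=1$, and so takes a constant value $t_0$ where $\epsilon=-1$. (Put $t_0=0$ if this sign does not occur.) With $b=\varphi(a_v^m)$ we obtain
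\[
z(u,gu)\varphi(g)=b^{2t(g)}\varphi(g)=b^{t_0}\varphi(g)b^{-t_0}\qquad(g\in F).
\]
Now use \eqref{eq:base}.

(2) The element $c_v$ fixes some $u'\in\partial v$. For every $u\in\partial v$ we therefore have $f(u,v,c_vu)=f(u,v,u')+f(c_vu',v,c_vu)=0$. By \eqref{eq:base}, $\varphi_f(c_v)=z(o,u)\varphi(c_v)z(o,u)^{-1}$. Let $z_1,\dots,z_k$ be the factors of $z(o,go)$, let $z'_j$ be the same factors with $f'$ in place of $f$, and put $Z_j=z_1\cdots z_j$. Then
\[
(\varphi_f)_{f'}(g)=\Bigl(\prod_{j=1}^kZ_{j-1}z'_jZ_{j-1}^{-1}\Bigr)Z_k\varphi(g)=\Bigl(\prod_{j=1}^kz'_jz_j\Bigr)\varphi(g)=\varphi_{f+f'}(g).
\]

(3) For $f_n\in\Hom(P,\Z)$, the same formulas twist the identity of $H$ into an endomorphism $\tau_{f_n}$. If $(\varphi_n)$ is a lift of $\varphi$, then $(\varphi_n\tau_{f_n})$ is a lift of $\varphi_f$. The converse follows from $\varphi=(\varphi_f)_{-f}$.
\end{proof}

The proofs of (1) and (2) also show that $\tau_{f_n}$ is an automorphism of $H$ matching the identity on each large vertex stabilizer and each finite subgroup.

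\begin{prop}\label{prop:twist}
Suppose all twists of $\varphi:H\to\Gamma^*$ are injective. Then some conjugate $\psi$ of a twist of $\varphi$ has the following property: either $\lambda=|\psi|$ is finite, or $\psi(H_u)$ fixes no point of $T_\lambda$ for some large vertex $u$.
\end{prop}

\begin{proof}
The images of the generators under $\varphi_f$ are words in powers of finitely many fixed elements of $\Gamma^*$. Represent these elements by sequences. For each $n$, choose $f_n\in\Hom(P,\Z)$ and a conjugator in $\Gamma$ that minimize the greatest length of the resulting elements. This gives a $\psi$ of least size among all conjugates of twists of $\varphi$. By Lemma \ref{lem:twist}(2), no conjugate of a twist of $\psi$ is smaller.

Suppose that $\lambda$ is infinite and that each $\psi(H_u)$, with $u$ large, fixes a point $x_u\in T_\lambda$. Choose these points equivariantly. Lemma \ref{lem:axis} applies to $\psi(c_v)$ and gives an oriented line $A_v$. For $u\in\partial v$, the point $x_u$ is fixed by the infinite stabilizer of the edge of $v$ at $u$, so $x_u\in A_v$.

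Let $\bar f(u,v,u')$ be the signed distance from $x_{u'}$ to $x_u$ along $A_v$. By Lemma \ref{lem:axis}(1) this defines a homomorphism $\bar f:P\to\R$. Its image is finitely generated, hence free abelian. By Lemma \ref{lem:axis}(3), sending $k$ to the amount by which $\psi(c_v)^k$ translates $A_v$ maps a subgroup of $\Z^*$ onto $\R$. This map depends only on the orbit of $v$, and it has an additive section over $\bar f(P)$. Using one section for each orbit, we get $f\in\Hom(P,\Z^*)$ with
\[
\psi(c_v)^{f(u,v,u')}x_{u'}=x_u\qquad\text{for every turn }(u,v,u').
\]
With $z$ formed from $\psi$ and $f$, it follows that $\psi_f(g)x_o=z(o,go)x_{go}=x_o$ for all $g\in H$. Let $h\in\Gamma_\lambda$ send the base point of $T_\lambda$ to $x_o$. Then $h^{-1}\psi_fh$ fixes the base point, so its size is less than $\lambda/2$. This contradicts minimality.
\end{proof}

\subsection{Orbifold Groups}

\begin{prop}\label{prop:orb}
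Let $Q$ be an orbifold group, and choose elements $b_1,\dots,b_p$ of infinite order, one from each conjugacy class of boundary subgroups. Given $\varphi:Q\to\Gamma^*$, let $\mathcal M$ be the set of homomorphisms matching $\varphi$ on each boundary subgroup and each finite subgroup. If all members of $\mathcal M$ are injective, then there are $\psi\in\mathcal M$ and $N\in\mathbb N$ with
\[
|\psi|\leq N\Bigl(1+\sum_i\ell(\psi(b_i))\Bigr).
\]
\end{prop}

\begin{proof}
Call a maximal ordered family $(\gamma_1,\dots,\gamma_k)$ of disjoint curves \emph{greedy} for $\theta:Q\to\Gamma$ if
\begin{equation}\label{eq:greedy}
\ell(\theta(q_{\gamma_j}))\leq\ell(\theta(q_\gamma))+1
\end{equation}
for all $j$ and all curves $\gamma$ disjoint from $\gamma_1,\dots,\gamma_{j-1}$. Choosing the curves one at a time shows that a greedy family exists. It may be empty.

Since $Q$ is finitely presented, $\varphi$ has a lift $(\varphi_n)$. By Lemma \ref{lem:orbits} there are $\alpha_n\in\Mc(Q)$ and a single family $(\gamma_1,\dots,\gamma_k)$ that is greedy for almost all $\varphi_n\alpha_n$. Replace $\varphi$ by $[\varphi_n\alpha_n]\in\mathcal M$, and let $J$ be the tree dual to this family. Its large vertices correspond to the pieces. The automorphisms $\tau_{f_n}$ along $J$ lie in $\Mc(Q)$ and fix each $\gamma_j$. So every conjugate of a twist of $\varphi$ lies in $\mathcal M$, and has a lift for almost all of whose terms the family is still greedy.

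Let $\psi$ be given by Proposition \ref{prop:twist}, and identify $Q$ with $\psi(Q)$. Suppose the required bound fails. Then $\lambda=|\psi|$ is infinite and $\|b_i\|=0$ for all $i$, so the boundary subgroups fix points of $T_\lambda$.

We show by induction that $\|q_{\gamma_j}\|=0$. Cut along $\gamma_1,\dots,\gamma_{j-1}$, and consider the piece containing $\gamma_j$. Its boundary subgroups fix points of $T_\lambda$. In both cases of Lemma \ref{lem:short}, the infimum of $\|q_\gamma\|$ over the curves of this piece is $0$. Dividing \eqref{eq:greedy} by $\lambda_n$ gives $\|q_{\gamma_j}\|\leq\|q_\gamma\|$ for each of these curves, so $\|q_{\gamma_j}\|=0$.

The pieces of the whole family contain no curves. By Lemma \ref{lem:short} their groups fix points of $T_\lambda$, contrary to the choice of $\psi$.
\end{proof}

\subsection{Proof of Noetherianity}

\begin{thm}[Sela, Weidmann--Reinfeldt]\label{thm:hyp}
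Hyperbolic groups are equationally noetherian.
\end{thm}

\begin{proof}
Suppose $\Gamma$ is a counterexample. Take $L$ as in Lemma \ref{lem:zorn}, and a homomorphism $\varphi_0:L\to\Gamma^*$ that does not lift.

\medskip\noindent\textbf{Step 1: A one-ended factor.}
The map $\varphi_0$ is injective, so the finite subgroups of $L$ have bounded order. By Linnell's theorem \cite{Li}, $L$ is the fundamental group of a finite graph of groups with finite edge groups and finitely generated vertex groups having at most one end. By Lemma \ref{lem:glue}(1), $\varphi_0$ fails to lift on some vertex group $G$. Thus $G$ is not finitely presented. In particular it is one-ended and not virtually abelian.

Call a homomorphism $G\to\Gamma^*$ \emph{critical} if it does not lift and matches $\varphi_0$ on each finite subgroup of $G$. By Lemma \ref{lem:glue}(2) it extends to $L$, and the extension cannot lift. Hence \emph{every critical homomorphism is injective}.

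\medskip\noindent\textbf{Step 2: Choosing a critical homomorphism.}
Let $J$ be a JSJ tree of $G$, and start with $\varphi=\varphi_0|_G$. Given a QH vertex group $Q$, collapse all edges not incident to the orbit of its vertex. The remaining edge groups are virtually cyclic, so Lemma \ref{lem:glue} applies. Since $Q$ is finitely presented, $\varphi$ fails to lift on some other vertex group of this splitting. Therefore any homomorphism of $Q$ that matches $\varphi$ on boundary subgroups and finite subgroups extends to a critical homomorphism, and so is injective.

We may thus replace $\varphi|_Q$ by the map from Proposition \ref{prop:orb}. This changes $\varphi$ on the other orbits of vertex groups of $J$ only by conjugation. After treating each orbit of QH vertices, we have a critical $\varphi$ such that, for each QH vertex group $Q$ with its elements $b_i$, and each $q\in Q$,
\begin{equation}\label{eq:bound}
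\ell(\varphi(q))\leq N_q\Bigl(1+\sum_i\ell(\varphi(b_i))\Bigr)\quad\text{for some }N_q\in\mathbb N.
\end{equation}

By Lemma \ref{lem:twist}, all conjugates of twists of $\varphi$ along $J$ are critical and satisfy \eqref{eq:bound}. Let $\psi$ be the one given by Proposition \ref{prop:twist}. Since $\psi$ does not lift, $\lambda=|\psi|$ is infinite. Identify $G$ with $\psi(G)$. Then \emph{some large vertex group of $J$ fixes no point of $T_\lambda$}.

\medskip\noindent\textbf{Step 3: The contradiction.}
Apply Theorem \ref{thm:rips} to $G$, with $\mathcal B$ empty, to get a tree $S$. A universally elliptic subgroup $R$ fixes a vertex of $S$. If that vertex is of Seifert type, then $R$ stays elliptic when $S$ is refined along any of its curves. By Fact \ref{fact:orb}(2), $R$ is then finite or lies in a boundary subgroup, and so fixes a point of $T_\lambda$. In all cases, therefore, $R$ fixes either a point of $T_\lambda$ or a vertex of $S$ with virtually abelian stabilizer. In particular every large universally elliptic vertex group of $J$ fixes a point of $T_\lambda$.

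It remains to consider a QH vertex group $Q$ of $J$. Suppose that $\|b\|>0$ for some $b=b_i$. Since $\langle b\rangle$ is universally elliptic, it fixes a vertex $w\in S$ with $G_w$ virtually abelian. By Theorem \ref{thm:rips}(2), no nontrivial power of $b$ fixes an edge of $S$. So $w$ is the only point of $S$ fixed by $b$, and it lies in every $Q$-invariant subtree. As $Q$ is not virtually abelian, it does not fix $w$, and its minimal subtree contains an edge $e$ at $w$. The boundary subgroups of $Q$ are elliptic in $S$, so $Q\cap G_e$ is infinite by Fact \ref{fact:orb}(1). This group and $b$ both lie in the virtually cyclic group $Q\cap G_w$. Hence a nontrivial power of $b$ fixes $e$, which is impossible.

Thus $\|b_i\|=0$ for all $i$. Dividing \eqref{eq:bound} by $\lambda$ gives $\|q\|=0$ for all $q\in Q$. Since $Q$ is finitely generated, it fixes a point of $T_\lambda$ by Serre's lemma. Every large vertex group of $J$ therefore fixes a point, contradicting Step 2.
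\end{proof}

\section{General Case}\label{sec:general}

\subsection{Colorable HHGs}

Now let $(\Gamma,\mathfrak S)$ be an HHG, with a word metric on $\Gamma$. Each domain $U\in\mathfrak S$ has a hyperbolic space $\C U$ and a coarse projection $\pi_U:\Gamma\to\C U$. Put $d_U(x,y)=\diam(\pi_U(x)\cup\pi_U(y))$, and call two sets \emph{$\theta$-close} if their union has diameter at most $\theta$. We need the following standard facts.

\begin{enumerate}
\item[(H1)] $\Gamma$ acts on $\mathfrak S$ with finitely many orbits, and by compatible isometries $g:\C U\to\C(gU)$ with $g\pi_U(x)=\pi_{gU}(gx)$ \cite[Section 2.1]{HP}.
\item[(H2)] A bound on $d(x,y)$ gives a bound on $\sup_Wd_W(x,y)$, and conversely. There is $s_0$ such that, for all $x,y$, only finitely many $W$ satisfy $d_W(x,y)\geq s_0$ \cite[Definition 1.1 and Theorem 4.5]{BHS1}.
\item[(H3)] There is $\theta$ such that for all $U\in\mathfrak S$ and $x,y\in\Gamma$ some point $p_U(x,y)\in\Gamma$ has the following property. Its projection to $\C W$ is $\theta$-close to $\pi_W(x)$ if $W\sqsubseteq U$, to $\pi_W(y)$ if $W\perp U$, and to $\rho^U_W$ otherwise. This is the standard product region \cite[Construction 5.10]{BHS1}.
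\item[(H4)] If $\min\{\diam\pi_U(\Gamma),\diam\pi_V(\Gamma)\}$ is uniformly bounded over all pairs $U\perp V$, then $\Gamma$ is hyperbolic \cite[Corollary 2.16]{BHS2}.
\end{enumerate}

The HHG is \textbf{colorable} if it has a finite index subgroup $\Gamma'$ each of whose finitely many orbits $\mathfrak S_i\subseteq\mathfrak S$ consists of pairwise transverse domains. For large $K$, the construction of \cite{BBF,BBFS} joins the spaces $\C U$, $U\in\mathfrak S_i$, by edges to form a quasi-tree of metric spaces $\C^i_K$. We use only that $\Gamma'$ acts on it by extending the isometries of (H1), and that each inclusion $\C U\to\C^i_K$ is $1$-Lipschitz and a quasi-isometric embedding \cite[Theorem 6.3]{BBFS}.

\begin{defn}[\cite{Oh}]\label{def:strict}
A colorable HHG is \textbf{strictly acylindrical} if $\Gamma'$ acts acylindrically on each $\C^i_K$. That is, for each $\varepsilon>0$ there are $R,N$ such that, given two points more than $R$ apart, at most $N$ elements move both by less than $\varepsilon$.
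\end{defn}

\subsection{Proof of Noetherianity}

\begin{prop}\label{prop:hyp}
A strictly acylindrical colorable HHG is hyperbolic.
\end{prop}

\begin{proof}
By (H1), the sets $\pi_W(\Gamma)$ that are bounded are uniformly bounded. By (H4) it is therefore enough to rule out a pair $U\perp V$ with $\pi_U(\Gamma)$ and $\pi_V(\Gamma)$ both unbounded. Suppose there is such a pair, with $U\in\mathfrak S_i$, and let $R$ be the acylindricity constant of $\C^i_K$ for $\varepsilon=2\theta+1$.

Choose $x,x'\in\Gamma$ with $d_U(x,x')\geq s_0+2\theta$, and so that there are points $a\in\pi_U(x)$ and $a'\in\pi_U(x')$ more than $R$ apart in $\C^i_K$. Choose $y_n\in\Gamma$ with $d_V(1,y_n)\to\infty$, and put
\[
g_n=p_U(x,y_n),\qquad g'_n=p_U(x',y_n).
\]
By (H3), $d_V(1,g_n)\to\infty$, while $d_W(g_n,g'_n)\leq d_W(x,x')+2\theta$ for all $W$. By (H2), $d(g_n,g'_n)$ is bounded. Passing to a subsequence, we may assume that the $g_n$ are distinct, that they lie in one right coset of $\Gamma'$, and that $g_n^{-1}g'_n=h$ is constant. Moreover
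\[
d_{g_n^{-1}U}(1,h)=d_U(g_n,g'_n)\geq s_0,
\]
so by (H2) we may also assume that $g_n^{-1}U$ is constant.

The distinct elements $k_n=g_ng_1^{-1}$ lie in $\Gamma'$ and fix $U$. They send $\pi_U(g_1)$ to $\pi_U(g_n)$, and both sets are $\theta$-close to $a$. They send $\pi_U(g'_1)$ to $\pi_U(g'_n)$, and both sets are $\theta$-close to $a'$. So infinitely many elements of $\Gamma'$ move both $a$ and $a'$ by at most $2\theta$, contradicting acylindricity.
\end{proof}

\begin{mainthm}
If $\Gamma$ is a strictly acylindrical colorable HHG, then $\Gamma$ is equationally noetherian.
\end{mainthm}

\begin{proof}
The group $\Gamma$ is hyperbolic by Proposition \ref{prop:hyp}, so Theorem \ref{thm:hyp} applies.
\end{proof}

\end{document}
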